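\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{First}{Theorem \ref{T:euclid}}
\newtheorem*{Three}{Corollary \ref{C:three}}
\newtheorem*{Second}{Theorem \ref{T:growth}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{remark}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Non-Clifford gates and the rate of local quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pastawski and Yoshida showed that a three-dimensional local stabilizer code with a constant-depth non-Clifford gate has distance $d=O(n^{1/3})$. We show that if $k$ logical qubits admit constant-depth $T$ or $CCZ$ gates, then $kd^3=O(n)$. This is optimal. More generally, in dimension $D$ the number of logical qubits admitting the standard gates of level $\ell$ of the Clifford hierarchy is $O(n/d^{\ell/(D+1-\ell)})$.

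Up to logarithmic factors the same bound holds on every metric space of polynomial growth of real degree $D$.
\end{abstract}
\maketitle

\section{Introduction}

The simplest way to compute with encoded quantum information is to apply a local circuit of constant depth, since such a circuit cannot spread an error far. Universal computation requires a gate outside the Clifford group. This paper is about the number of physical qubits that such gates cost when the code is geometrically local.

Let $Q$ be a metric space with $n$ points, with one qubit at each point. A \textit{stabilizer code} on $Q$ is the common fixed space of an abelian group of Pauli operators not containing $-1$. It has dimension $2^k$, and we always assume that $k\geq 1$. A unitary which preserves the code is a \textit{logical gate}. The \textit{distance} $d$ is the least number of qubits in the support of a Pauli operator which preserves the code and does not act on it as a scalar.

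We say that the code has \textit{range} $h$ if its stabilizer group has generators with supports of diameter at most $h$. A unitary $U$ has \textit{range} $h$ if conjugation by $U$ or by $U^{-1}$ takes operators supported in a set to operators supported in its $h$-neighborhood. For example, a circuit of depth $t$ whose gates have diameter at most $r$ has range $rt$.

The \textit{Clifford hierarchy} is defined by letting $\mathcal C_1$ be the Pauli group, with arbitrary phases, and $\mathcal C_{j+1}$ the set of unitaries which conjugate $\mathcal C_1$ into $\mathcal C_j$. So $\mathcal C_2$ is the Clifford group. The standard elements of $\mathcal C_\ell\setminus\mathcal C_{\ell-1}$ are the rotation $T_\ell=\mathrm{diag}(1,e^{2\pi i/2^\ell})$ and the multiply controlled gate $C^{\ell-1}Z$. For $\ell=3$ these are $T$ and $CCZ$.

Two kinds of restrictions are known for codes of bounded range on a cube in $\Z^D$. The first concerns storage. Bravyi and Terhal \cite{BT} proved that $d=O(n^{(D-1)/D})$, and Bravyi, Poulin and Terhal \cite{BPT} proved that
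$$kd^{2/(D-1)}=O(n).$$
For $D=3$ both bounds are attained by the layer codes of Williamson and Baspin \cite{WB}. The second kind concerns gates. Bravyi and K\"onig \cite{BK} showed that, for large $d$, logical gates of constant depth lie in $\mathcal C_D$. Pastawski and Yoshida \cite{PY} showed that a single such gate outside $\mathcal C_{\ell-1}$ forces
$$d=O(n^{(D+1-\ell)/D}).$$
Baspin and Krishna \cite{BaK} obtained restrictions of both kinds for graphs with small separators (see also \cite{BGKL}), and Zhu, Jochym-O'Connor and Dua \cite{ZJD} studied codes and gates on fractal lattices. If locality is dropped, there are codes with transversal non-Clifford gates for which $k$ and $d$ are both linear in $n$ \cite{GG}, \cite{Ng}, \cite{WHY}.

These results leave open how many logical qubits of a local code can carry non-Clifford gates. In dimension three they give $n\geq c\max(kd,d^3)$. This would allow a code with distance $n^{1/3}$ and a transversal $T$ gate on $n^{2/3}$ logical qubits. On the other hand, the obvious construction, with one color code for each logical qubit, uses $kd^3$ physical qubits. We show that the obvious construction is optimal.

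To state our results we need a way to count gates of level $\ell$. We write $[A,B]=ABA^{-1}B^{-1}$ and $[A,B_1,\dots,B_j]=[[A,B_1,\dots,B_{j-1}],B_j]$. We denote by $\bar U$ the restriction of a logical gate $U$ to the code. Let $\cP\cong\mathbb F_2^{2k}$ be the group of logical Pauli operators modulo phases. For a subspace $W\subset\cP$, let $\langle W\rangle$ be the complex linear span of the logical Pauli operators with classes in $W$.

\begin{Def}\label{D:rank}
Consider a code of range $h$ and an integer $\ell\geq2$. Let $W\subset\cP$ be the smallest subspace such that
$$[\bar U,\bar P_1,\dots,\bar P_{\ell-1}]\in\langle W\rangle$$
for all logical gates $U$ of range $h$ and all logical Pauli operators $\bar P_i$. We call $k_\ell=\dim W$ the \textit{level $\ell$ rank} of the code.
\end{Def}

A smallest subspace exists because the logical Pauli operators, one from each class, form a basis of the operators on the code. The rank $k_\ell$ vanishes exactly when all logical gates of range $h$ lie in $\mathcal C_{\ell-1}$. It is at least the number of logical qubits to which such gates can apply $T_\ell$ or $C^{\ell-1}Z$, even if different gates are used for different qubits (Lemma \ref{L:rank}). Our main result is the following.

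\begin{First}
Let $2\leq\ell\leq D$ be integers, and let $Q\subset\R^D$ be a set of $n$ points at mutual distances at least $1$. Every stabilizer code of range $h\geq1$ on $Q$ satisfies
$$k_\ell\left(\frac{d}{h^D}\right)^{\frac{\ell}{D+1-\ell}}\leq Cn.$$
If $k_\ell>0$, then also $d\leq Ch^Dn^{(D+1-\ell)/D}$. The constant $C$ depends only on $D$.
\end{First}

For $\ell=2$ the exponent is that of \cite{BPT}, and the new cases are those with $\ell\geq3$. The last assertion extends the bound of \cite{PY} from cubes to sets of arbitrary shape. For $\ell=D$ we obtain:

\begin{Three}
Let $D\geq2$, and consider a stabilizer code of bounded range on a finite subset of $\Z^D$. If each of its $k$ logical qubits admits a $T_D$ or a $C^{D-1}Z$ gate of bounded range, then $kd^D=O(n)$. In particular $kd^3=O(n)$ for three-dimensional codes with constant-depth $T$ or $CCZ$ gates on all logical qubits.
\end{Three}

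This is sharp up to the constant for all $k$ and $d$ (Example \ref{E:color}). We do not know whether the first inequality of Theorem \ref{T:euclid} is sharp when $2<\ell<D$, a case which does not arise in dimension three.

If we allow logarithmic losses, Euclidean geometry can be replaced by a bound on volume growth.

\begin{Second}
Let $D$ be a real number and $\ell$ an integer with $2\leq\ell\leq D$. Let $Q$ be a metric space with $n$ points in which every ball of radius $r\geq1$ has at most $ar^D$ points. Every stabilizer code of range $h\geq1$ on $Q$ satisfies
$$k_\ell\,d^{\frac{\ell}{D+1-\ell}}\leq Cn(\log 2n)^{10D^2}.$$
If $k_\ell>0$, then also $d\leq Cn^{(D+1-\ell)/D}(\log 2n)^{9D}$. The constant $C$ depends only on $a$, $D$ and $h$.
\end{Second}

For graphs, the remaining case $\ell>D$ follows from a theorem of Papasoglu \cite{Pa} on asymptotic dimension (Corollary \ref{C:threshold}).

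The algebraic part of the proofs is the commutator argument of \cite{BK} and \cite{PY}, combined with a small leftover set as in \cite{BPT}. The new ingredient is geometric. After discarding a fraction $O(w^{-\ell})$ of the points, we color the rest with $\ell$ colors so that monochromatic clusters have $O(w^{D+1-\ell})$ points. For instance, one can delete a fraction $O(w^{-3})$ of a cube in $\Z^3$ and color what remains with three colors so that all clusters have size $O(w)$. The usual coloring by cells, faces and edges deletes as many points but has clusters of size $w^3$.

\section{Codes in Euclidean space}

We write $B_x(r)$ for the closed ball of radius $r$ about $x$ in $Q$, and $N_s(Y)$ for the closed $s$-neighborhood of $Y$ in $Q$. A set is \textit{$s$-connected} if any two of its points are joined by a chain in the set with steps of length at most $s$. The \textit{$s$-components} of a set are its maximal $s$-connected subsets.

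\begin{Def}
A logical qubit \textit{admits a gate of level $\ell$} if there is a logical gate $U$ of range $h$ with $\bar U=V\otimes V'$, where $V$ is either $T_\ell$ on this qubit or $C^{\ell-1}Z$ on $\ell$ logical qubits including this one, and $V'$ is any unitary on the other logical qubits.
\end{Def}

\begin{Lem}\label{L:rank}
We have $k_\ell=0$ if and only if $\bar U\in\mathcal C_{\ell-1}$ for every logical gate $U$ of range $h$. At most $k_\ell$ logical qubits admit a gate of level $\ell$.
\end{Lem}

\begin{proof}
A unitary $V$ lies in $\mathcal C_1$ if and only if $[V,P]$ is a scalar for every Pauli operator $P$. Each $\mathcal C_j$ is closed under right multiplication by Pauli operators, so $V\in\mathcal C_{j+1}$ if and only if $[V,P]\in\mathcal C_j$ for all $P$. By induction, $V\in\mathcal C_{\ell-1}$ if and only if all the commutators $[V,P_1,\dots,P_{\ell-1}]$ are scalars. This proves the first assertion.

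The commutator $[T_j,X]$ is a multiple of $T_{j-1}$, and $T_1=Z$. The commutator of $C^jZ$ with $X$ on one of its qubits is $C^{j-1}Z$ on the others. So if a logical qubit admits a gate of level $\ell$, the class of its operator $\bar Z$ lies in the space $W$ of Definition \ref{D:rank}. These classes are linearly independent.
\end{proof}

\begin{Def}
For $A\subset Q$, let $\cP(A)\subset\cP$ be the subspace of classes represented by a Pauli operator supported in $A$. We say that $A$ is \textit{correctable} if $\cP(A)=0$.
\end{Def}

The next lemma collects standard facts.

\begin{Lem}\label{L:basic}
Consider a stabilizer code of range $h$ on $Q$, and let $A,E\subset Q$.
\begin{enumerate}
\item If $A$ is correctable, then $\cP(Q\setminus A)=\cP$.
\item If every $h$-component of $A$ has fewer than $d$ points, then $A$ is correctable.
\item If $A$ is correctable, then $\dim\cP(A\cup E)\leq2|E|$.
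\item If a logical gate $K$ is supported in $A$, then $\bar K\in\langle\cP(A)\rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is the cleaning lemma of \cite{BT}.

For (2), take a Pauli operator supported in $A$ which commutes with the stabilizer group, and factor it over the $h$-components of $A$. The support of a generator meets at most one component, so each factor commutes with the stabilizer group. Each factor acts on fewer than $d$ qubits, so it is a scalar on the code.

For (3), consider the Pauli operators, modulo phases, which are supported in $A\cup E$ and preserve the code. Those which are trivial on $E$ form a subspace of codimension at most $2|E|$, and this subspace maps to zero in $\cP$.

For (4), let $\Pi$ be the projection onto the code. Expand $K$ in Pauli operators $P$ supported in $A$. If $P$ anticommutes with a stabilizer, then $\Pi P\Pi=0$. The remaining terms restrict to elements of $\langle\cP(A)\rangle$.
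\end{proof}

\begin{Def}
An \textit{$(\ell,s,m)$-decomposition} of $Q$ is a cover
$$Q=A_1\cup\dots\cup A_\ell\cup E$$
such that $|N_s(Y)|\leq m$ for every $s$-component $Y$ of every $A_i$. We call $E$ the \textit{remainder}.
\end{Def}

\begin{Lem}\label{L:gates}
Consider a stabilizer code of range $h$ on $Q$. Let $\ell\geq2$ and $s=2^\ell h$. If $Q$ has an $(\ell,s,m)$-decomposition with $m<d$ and remainder $E$, then $k_\ell\leq2|E|$. If $\ell=2$, then also $k\leq|E|$.
\end{Lem}

\begin{proof}
Set $r=2^{\ell-2}h$. Since $2r+h\leq s$, every $h$-component of $N_r(A_i)$ lies in $N_r(Y)$ for a single $s$-component $Y$ of $A_i$. By Lemma \ref{L:basic}(2), each $N_r(A_i)$ is correctable.

Let $U$ be a logical gate of range $h$, and let $\bar P_1,\dots,\bar P_{\ell-1}$ be logical Pauli operators. By Lemma \ref{L:basic}(1) we can represent $\bar P_i$ by a Pauli operator $P_i$ supported outside $N_r(A_i)$. Define logical gates
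$$K_0=U,\qquad K_i=[K_{i-1},P_i]\quad(1\leq i\leq\ell-1).$$
Conjugation by a Pauli operator preserves supports. So $K_i$ has range $2^ih$, by induction. In particular $K_{i-1}$ has range $r$ for $i\leq\ell-1$.

Writing $K_i=(K_{i-1}P_iK_{i-1}^{-1})P_i^{-1}$, we see that $K_i$ is supported in $N_r(\supp P_i)$, which is disjoint from $A_i$. Writing $K_i=K_{i-1}(P_iK_{i-1}^{-1}P_i^{-1})$, we see that $\supp K_i\subset\supp K_{i-1}$. Hence the support of $K_{\ell-1}$ avoids $A_1,\dots,A_{\ell-1}$, and so lies in $A_\ell\cup E$. By Lemma \ref{L:basic}(4),
$$[\bar U,\bar P_1,\dots,\bar P_{\ell-1}]\in\langle\cP(A_\ell\cup E)\rangle.$$
The subspace $\cP(A_\ell\cup E)$ does not depend on $U$ or on the $\bar P_i$. Its dimension is at most $2|E|$ by Lemma \ref{L:basic}(3).

If $\ell=2$, then cleaning $A_1$ gives $\cP=\cP(A_2\cup E)$, so $2k\leq2|E|$.
\end{proof}

We turn to the construction of decompositions. We take $\ell$ grids in general position and let $\psi_i$ be the distance to the walls of the $i$th grid. The remainder is the set where all the $\psi_i$ are small, which has codimension $\ell$. The clusters are the sets on which all the differences $\psi_i-\psi_j$ are nearly constant, which have codimension $\ell-1$. The point is that on a cluster the largest $\psi_i$ stays nearly the largest. So a cluster which avoids the remainder is trapped in one cell of one grid. We formulate this for general Lipschitz coordinates, as we will need it again in the next section.

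\begin{Def}
Let $f_{ij}:Q\to\R$ be functions, where $1\leq i\leq\ell$ and $1\leq j\leq N$. A \textit{slicing map} for this family is a map $G:Q\to\R^{\ell-1}$ of the form
$$G=\bigl(\epsilon_if_{ij_i}-\epsilon_\ell f_{\ell j_\ell}\bigr)_{1\leq i<\ell},$$
where $\epsilon_i=\pm1$ and $1\leq j_i\leq N$. We give $\R^{\ell-1}$ the sup norm.
\end{Def}

\begin{Lem}\label{L:grid}
Let $\ell\geq2$, let $L\geq u\geq s>0$, and set $\beta=4\ell s$. Suppose that the functions $f_{ij}$ are $1$-Lipschitz and satisfy the following conditions for every $Y\subset Q$.
\begin{enumerate}
\item[(a)] If for some $i$ we have $\diam f_{ij}(Y)\leq u$ for all $j$, then $\diam N_s(Y)\leq L$.
\item[(b)] If $\diam Y\leq L$ and $\diam G(Y)\leq\beta$ for some slicing map $G$, then $|Y|\leq m$.
\end{enumerate}
Set $m'=(6NL/u)^\ell m$ and $\eta=64\ell Ns/u$. Then $Q$ has an $(\ell,s,m')$-decomposition whose remainder has at most $\eta^\ell n$ points. It also has an $(\ell,s,m'+\eta^{\ell-1}n)$-decomposition with empty remainder.
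\end{Lem}

\begin{proof}
Choose shifts $\theta_{ij}$ independently and uniformly in $[0,u)$, and set
$$\psi_i(x)=\min_j\dist\bigl(f_{ij}(x)+\theta_{ij},u\Z\bigr),\qquad g=(\psi_i-\psi_\ell)_{1\leq i<\ell}.$$
Each $\psi_i$ is $1$-Lipschitz, so $g:Q\to\R^{\ell-1}$ is $2$-Lipschitz.

For $1\leq c\leq\ell$ let $I_c=[4s(c-1),4sc)+4\ell s\Z$, and let $\Omega_c\subset\R^{\ell-1}$ be the set of points with no coordinate in $I_c$. The $\ell$ sets $I_c$ are disjoint and there are only $\ell-1$ coordinates, so the $\Omega_c$ cover $\R^{\ell-1}$. Each $\Omega_c$ is a union of cubes of side $4(\ell-1)s$ at mutual distances at least $4s$. Put $A'_c=g^{-1}(\Omega_c)$. If $Y\subset A'_c$ is $s$-connected, then $g(Y)$ lies in one of these cubes, and therefore
\begin{equation}\label{E:osc}
\diam g(N_s(Y))\leq4(\ell-1)s+4s=\beta.
\end{equation}
Define
$$E=\{x:\max_i\psi_i(x)\leq3\beta\},\qquad E'=\{x:\|g(x)\|\leq4\beta\}.$$

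We claim that $|N_s(Y)|\leq m'$ for every nonempty $s$-connected set $Y\subset A'_c\setminus E$. Pick $y\in Y$ and an index $i$ for which $\psi_i(y)$ is maximal. By \eqref{E:osc}, each difference $\psi_i-\psi_{i'}$ varies by at most $2\beta$ on $Y$. So for every $x\in Y$,
$$\psi_i(x)\geq\max_{i'}\psi_{i'}(x)-2\beta>\beta>s.$$
Thus for every $j$ the function $f_{ij}+\theta_{ij}$ stays at distance more than $s$ from $u\Z$ on $Y$. As $Y$ is $s$-connected, this function maps $Y$ into one component of $\R\setminus u\Z$. Condition (a) now gives $\diam N_s(Y)\leq L$.

Consider any index $i'$. At each point of $N_s(Y)$, the function $\psi_{i'}$ agrees with one of the functions $\pm(f_{i'j}+\theta_{i'j}-pu)$, where $p\in\Z$. Since $f_{i'j}$ varies by at most $L$ on $N_s(Y)$, at most $L/u+2\leq3L/u$ values of $p$ are needed for each $j$. So $N_s(Y)$ is a union of at most $(6NL/u)^\ell$ sets, on each of which $g$ differs from a slicing map by a constant. By \eqref{E:osc} and (b), each of these sets has at most $m$ points. This proves the claim.

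Now fix $x\in Q$. The random variables $\psi_1(x),\dots,\psi_\ell(x)$ are independent. Each is the minimum of $N$ variables which are uniform on $[0,u/2]$, so it lies in a given interval of length $t$ with probability at most $2Nt/u$. It follows that
$$\mathbb P(x\in E)\leq(6N\beta/u)^\ell\leq\eta^\ell.$$
Conditioning on $\psi_\ell(x)$, we also get
$$\mathbb P(x\in E')\leq(16N\beta/u)^{\ell-1}=\eta^{\ell-1}.$$

For the first assertion, choose the shifts so that $|E|\leq\eta^\ell n$, and take $A_c=A'_c\setminus E$. For the second, choose them so that $|E'|\leq\eta^{\ell-1}n$, and take $A_c=A'_c$. Let $Y$ be an $s$-component of $A'_c$. If $Y$ avoids $E$, the claim applies. If $Y$ meets $E$, then $\|g\|\leq3\beta$ at some point of $Y$, and \eqref{E:osc} gives $N_s(Y)\subset E'$.
\end{proof}

Allowing one exceptional fiber, whose size is controlled by a random shift, is an idea that appears in Guth's proof of the width-volume inequality \cite{Gu}.

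\begin{Lem}\label{L:euclid}
Let $2\leq\ell\leq D$ be integers, and let $Q\subset\R^D$ be a set of $n$ points at mutual distances at least $1$. There is a constant $C=C(D)$ such that for all $s,w\geq1$ the set $Q$ has
\begin{enumerate}
\item an $(\ell,s,Cs^Dw^{D+1-\ell})$-decomposition whose remainder has at most $Cn/w^\ell$ points;
\item an $(\ell,s,Cs^Dn^{(D+1-\ell)/D})$-decomposition with empty remainder.
\end{enumerate}
\end{Lem}

\begin{proof}
Implied constants depend only on $D$. Take $N=D$, and fix $\ell D$ linear forms $f_{ij}$ on $\R^D$ of norm one, any $D$ of which are linearly independent. Let $u=sw$. For each $i$ the forms $f_{i1},\dots,f_{iD}$ are a basis, so condition (a) of Lemma \ref{L:grid} holds for some $L\geq u$ with $L=O(u)$.

Since $\ell\leq D$, every slicing map is a surjective linear map $\R^D\to\R^{\ell-1}$, and these maps form a fixed finite list. So a set $Y$ as in (b) lies in a rectangular box with $\ell-1$ sides of length $O(s)$ and $D+1-\ell$ sides of length $O(u)$. The open balls of radius $1/2$ about the points of $Y$ are disjoint. Comparing volumes, we see that (b) holds with
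$$m=O(s^{\ell-1}u^{D+1-\ell})=O(s^Dw^{D+1-\ell}).$$
In Lemma \ref{L:grid} we then have $m'=O(m)$ and $\eta=O(1/w)$. Its first assertion gives (1). Its second assertion, with $w=n^{1/D}$, gives (2).
\end{proof}

\begin{Thm}\label{T:euclid}
Let $2\leq\ell\leq D$ be integers, and let $Q\subset\R^D$ be a set of $n$ points at mutual distances at least $1$. Every stabilizer code of range $h\geq1$ on $Q$ satisfies
$$k_\ell\left(\frac{d}{h^D}\right)^{\frac{\ell}{D+1-\ell}}\leq Cn.$$
If $k_\ell>0$, then also $d\leq Ch^Dn^{(D+1-\ell)/D}$. The constant $C$ depends only on $D$.
\end{Thm}

\begin{proof}
Let $s=2^\ell h$, and let $C_0\geq1$ be the constant of Lemma \ref{L:euclid}. Define $w>0$ by
$$C_0s^Dw^{D+1-\ell}=d/2.$$
If $w\geq1$, then Lemmas \ref{L:euclid}(1) and \ref{L:gates} give $k_\ell w^\ell\leq2C_0n$. If $w<1$, the same inequality holds because $k_\ell\leq2k\leq2n$. Substituting the value of $w$ gives the first assertion.

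If $d>C_0s^Dn^{(D+1-\ell)/D}$, then Lemmas \ref{L:euclid}(2) and \ref{L:gates} give $k_\ell=0$.
\end{proof}

\begin{Cor}\label{C:three}
Let $D\geq2$, and consider a stabilizer code of bounded range on a finite subset of $\Z^D$. If each of its $k$ logical qubits admits a $T_D$ or a $C^{D-1}Z$ gate of bounded range, then $kd^D=O(n)$. In particular $kd^3=O(n)$ for three-dimensional codes with constant-depth $T$ or $CCZ$ gates on all logical qubits.
\end{Cor}

\begin{proof}
By Lemma \ref{L:rank} we have $k\leq k_D$. Apply Theorem \ref{T:euclid} with $\ell=D$.
\end{proof}

\begin{Ex}\label{E:color}
For every $d$ there is a $D$-dimensional color code of bounded range which encodes one qubit in $O(d^D)$ qubits, has distance at least $d$, and has a transversal $T_D$ gate \cite{Bo}, \cite{KB}. Placing $k$ copies side by side gives $n=O(kd^D)$. So Corollary \ref{C:three} is sharp. By contrast, for storage alone the three-dimensional codes of \cite{WB} achieve $n=O(kd)$.
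\end{Ex}

\begin{Ex}
In magic state distillation only the least weight $d_Z$ of a nontrivial logical operator of type $Z$ matters. Consider a CSS code on a subset of $\Z^3$ whose generators of type $X$ have bounded diameter. Suppose that $VT^{\otimes n}$ acts as $T^{\otimes k}$ on the code for some diagonal Clifford unitary $V$, as happens for the triorthogonal codes of \cite{BH}. Then $kd_Z^3=O(n)$, even if $V$ and the generators of type $Z$ are not local.

To see this, follow the proof of Lemma \ref{L:gates} with $\ell=3$, $m<d_Z$, and $P_1,P_2$ of type $X$. The sets $N_r(A_i)$ support no nontrivial logical operator of type $Z$, which is the condition for cleaning operators of type $X$. Since $[V,P_1,P_2]$ is a scalar, $K_2$ is a multiple of $[T^{\otimes n},P_1,P_2]$. So $K_2$ is diagonal and supported in $A_3\cup E$. Parts (3) and (4) of Lemma \ref{L:basic}, restricted to operators of type $Z$, give $k\leq2|E|$, and we conclude as before.
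\end{Ex}

\section{Codes on spaces of polynomial growth}

A general metric space has no linear forms, so we use random Lipschitz functions in their place. We need the value of such a function at $x$ to remain uncertain, on a scale close to $\dist(x,Y)$, after its values on a set $Y$ are revealed. The construction below follows the volume-respecting embeddings of Feige \cite{Fe} and Rao \cite{Ra}. It uses the ball growing procedure of \cite{AP}, \cite{LS}. Throughout this section $\Lambda=\log_2(2n)$.

\begin{Lem}\label{L:gauss}
Let $Q$ be a metric space with $n$ points, let $L\geq1$, and set $M=1+\lfloor\log_2L\rfloor$. There is a centered Gaussian random function $F:Q\to\R$ with the following properties.
\begin{enumerate}
\item $\Var(F(x)-F(y))\leq2M\Lambda\dist(x,y)^2$ for all $x,y\in Q$.
\item If $1\leq\rho\leq L$ and $\dist(x,Y)\geq\rho$, then conditionally on $F|_Y$ the variable $F(x)$ is Gaussian with standard deviation at least $\rho/(8\Lambda)$.
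\end{enumerate}
\end{Lem}

\begin{proof}
Fix one of the $M$ scales $\sigma=1,2,4,\dots,2^{M-1}$, and put $\delta=\sigma/(2\Lambda)$. We cover $Q$ by clusters in several rounds. At the start of a round, let $V$ be the set of points not yet covered. Pick $v\in V$ and the least integer $t\geq0$ such that
$$|B_v((t+1)\delta)\cap V|\leq2|B_v(t\delta)\cap V|.$$
Then $t\leq\log_2n$. Declare $B_v(t\delta)\cap V$ a cluster, remove $B_v((t+1)\delta)$ from $V$, and repeat until $V$ is empty.

The clusters of one round have diameter at most $2\delta(\Lambda-1)$ and are at distance more than $\delta$ from each other. They cover at least half of the points which were uncovered at the start of the round. So $Q$ is covered after at most $\Lambda$ rounds.

For a cluster $J$ of scale $\sigma$, set
$$\phi_J(x)=\max\bigl(0,\delta/2-\dist(x,J)\bigr).$$
Let $F=\sum_J\xi_J\phi_J$, where $J$ runs over the clusters of all scales and the $\xi_J$ are independent standard Gaussians. Each $\phi_J$ is $1$-Lipschitz. At a given point at most one $\phi_J$ from each round is nonzero, and there are at most $M\Lambda$ rounds in all. This gives (1).

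For (2), take the scale $\sigma$ with $\sigma\leq\rho<2\sigma$ and a cluster $J$ of that scale containing $x$. If $\phi_J(y)\neq0$, then $\dist(x,y)<2\delta\Lambda=\sigma$. So $\phi_J$ vanishes on $Y$, and $F|_Y$ is determined by the Gaussians other than $\xi_J$. The conditional variance of $F(x)$ is therefore at least $\phi_J(x)^2$. Finally $\phi_J(x)=\delta/2\geq\rho/(8\Lambda)$.
\end{proof}

\begin{Lem}\label{L:growth}
Let $D$ be real, let $\ell$ be an integer with $2\leq\ell\leq D$, and let $s\geq1$. Suppose that $|B_x(r)|\leq ar^D$ for all $x\in Q$ and $r\geq1$. There is a constant $C=C(a,D,s)$ such that for every $1\leq w\leq n$ the space $Q$ has
\begin{enumerate}
\item an $(\ell,s,C\Lambda^{9D}w^{D+1-\ell})$-decomposition whose remainder has at most $C\Lambda^\ell n/w^\ell$ points;
\item an $(\ell,s,C\Lambda^{9D}n^{(D+1-\ell)/D})$-decomposition with empty remainder.
\end{enumerate}
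\end{Lem}

\begin{proof}
Implied constants depend only on $a,D,s$. For bounded $n$ we can take $A_1=Q$, so we assume that $n$ is large. Set
$$u=sw,\qquad L=u\Lambda^4,\qquad N=\lceil3\Lambda\rceil.$$
In Lemma \ref{L:gauss} we then have $M\leq2\Lambda$. Let the $f_{ij}$ be independent copies of $F/\Lambda^2$. If $1\leq\rho\leq L$ and $\dist(x,Y)\geq\rho$, then Lemma \ref{L:gauss}(2) gives, for every interval $I$,
\begin{equation}\label{E:anti}
\mathbb P\bigl(f_{ij}(x)\in I\bigm|f_{ij}|_Y\bigr)\leq4\Lambda^3|I|/\rho.
\end{equation}
We show that the hypotheses of Lemma \ref{L:grid} hold with probability tending to one as $n\to\infty$.

The standard deviation of $f_{ij}(x)-f_{ij}(y)$ is at most $2\dist(x,y)/\Lambda$. So all the $f_{ij}$ are $1$-Lipschitz, except with probability at most $2\ell Nn^2e^{-\Lambda^2/8}$.

If $\dist(x,y)\geq L/2$, then \eqref{E:anti} gives
$$\mathbb P\bigl(|f_{ij}(x)-f_{ij}(y)|\leq u\bigr)\leq16/\Lambda\leq1/2.$$
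So, except with probability at most $\ell n^22^{-N}$, for every such pair and every $i$ there is a $j$ with $|f_{ij}(x)-f_{ij}(y)|>u$. Since $L/2+2s\leq L$, this implies (a).

For (b), fix a slicing map $G$ and a point $x_0$, and let
$$H=\bigl|\{x\in B_{x_0}(L):\|G(x)-G(x_0)\|\leq\beta\}\bigr|.$$
We estimate the $N$th moment of $H$. Take points $x_1,\dots,x_N\in B_{x_0}(L)$, not necessarily distinct, and put
$$\rho_t=\max\bigl(1,\dist(x_t,\{x_0,\dots,x_{t-1}\})\bigr)\leq L.$$
Condition on the whole function $f_{\ell j_\ell}$ and on the values of the $f_{ij_i}$, $i<\ell$, at $x_0,\dots,x_{t-1}$. The event $\|G(x_t)-G(x_0)\|\leq\beta$ then requires each of the $\ell-1$ independent variables $f_{ij_i}(x_t)$ to lie in a given interval of length $2\beta$. Its conditional probability is at most $(8\beta\Lambda^3/\rho_t)^{\ell-1}$. This follows from \eqref{E:anti} if $\rho_t>1$, and is trivial if $\rho_t=1$. Hence
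$$\mathbb E H^N\leq\sum_{x_1,\dots,x_N}\ \prod_{t=1}^N\bigl(8\beta\Lambda^3/\rho_t\bigr)^{\ell-1}.$$

For every $y\in Q$, summing over dyadic annuli and using $D+1-\ell\geq1$ gives
$$\sum_{x\in B_y(L)}\max(1,\dist(x,y))^{1-\ell}=O(L^{D+1-\ell}).$$
There are $t$ choices for the point among $x_0,\dots,x_{t-1}$ which is nearest to $x_t$. So the sum of the $t$th factor over $x_t$ is at most $t\mu$, where
$$\mu=O(\Lambda^{3(\ell-1)}L^{D+1-\ell}).$$
Summing over $x_N,\dots,x_1$ in turn, we get $\mathbb EH^N\leq(N\mu)^N$. By Markov's inequality, $\mathbb P(H>2N\mu)\leq2^{-N}$. There are at most $n(2N)^\ell$ pairs $(x_0,G)$. So (b) holds with $m=2N\mu$, except with probability at most $n(2N)^\ell2^{-N}$.

Since $2^{-N}\leq n^{-3}$, all the failure probabilities tend to zero. We apply Lemma \ref{L:grid} to a successful choice of the $f_{ij}$. Here $\eta=O(\Lambda/w)$ and
$$m'=O\bigl(\Lambda^{5\ell}\cdot\Lambda^{3\ell-2}\cdot(w\Lambda^4)^{D+1-\ell}\bigr)=O(\Lambda^{9D}w^{D+1-\ell}).$$
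This gives (1), and the choice $w=n^{1/D}$ gives (2).
\end{proof}

\begin{Thm}\label{T:growth}
Let $D$ be a real number and $\ell$ an integer with $2\leq\ell\leq D$. Let $Q$ be a metric space with $n$ points in which every ball of radius $r\geq1$ has at most $ar^D$ points. Every stabilizer code of range $h\geq1$ on $Q$ satisfies
$$k_\ell\,d^{\frac{\ell}{D+1-\ell}}\leq Cn(\log 2n)^{10D^2}.$$
If $k_\ell>0$, then also $d\leq Cn^{(D+1-\ell)/D}(\log 2n)^{9D}$. The constant $C$ depends only on $a$, $D$ and $h$.
\end{Thm}

\begin{proof}
Let $s=2^\ell h$, and let $C_0\geq1$ be the constant of Lemma \ref{L:growth}. Define $w>0$ by
$$C_0\Lambda^{9D}w^{D+1-\ell}=d/2.$$
Since $d\leq n$ and $D+1-\ell\geq1$, we have $w\leq n$. If $w\geq1$, then Lemmas \ref{L:growth}(1) and \ref{L:gates} give $k_\ell w^\ell\leq2C_0\Lambda^\ell n$. If $w<1$, this holds because $k_\ell\leq2n$. Substituting the value of $w$ gives the first assertion, as $\ell+9D\ell\leq10D^2$. The second follows from Lemmas \ref{L:growth}(2) and \ref{L:gates}.
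\end{proof}

When the growth degree is smaller than $\ell$, no remainder is needed at all.

\begin{Cor}\label{C:threshold}
Let $\ell\geq2$, and let $\Gamma$ be a connected graph in which the largest number of vertices in a ball of radius $r$ is $o(r^\ell)$. For every $h$ there is a $d_0$ with the following property. If a stabilizer code of range $h$ on a finite set of vertices of $\Gamma$ has distance $d>d_0$, then all its logical gates of range $h$ lie in $\mathcal C_{\ell-1}$. If $\ell=2$, there is no such code.
\end{Cor}

\begin{proof}
The main theorem of \cite{Pa} states that a graph satisfying this growth condition has asymptotic dimension at most $\ell-1$. By the colored form of the definition of asymptotic dimension \cite{BD}, for $s=2^\ell h$ the vertices of $\Gamma$ can be covered by $\ell$ sets whose $s$-components have uniformly bounded diameter. The $s$-neighborhoods of these components then have at most $d_0$ vertices, for some $d_0$. So every finite set of vertices has an $(\ell,s,d_0)$-decomposition with empty remainder. Now apply Lemmas \ref{L:gates} and \ref{L:rank}.
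\end{proof}

\begin{Ex}
On a fractal lattice of growth degree $2+\epsilon<3$, a stabilizer code of large distance has no non-Clifford logical gate of bounded range. Any non-Clifford protocol of bounded range for such a code must therefore leave the code space or use non-unitary operations; compare \cite{ZJD}.
\end{Ex}

\section{Discussion and questions}

The first inequality of Theorem \ref{T:euclid} is sharp for $\ell=D$ by Example \ref{E:color}. It is also sharp for $\ell=2$ and $D=3$. Indeed, two interleaved copies of a CSS code from \cite{WB} have a transversal controlled-NOT gate, so their level $2$ rank is comparable to $k$. Thus the tradeoff is determined at every level for $D\leq3$. The first case left open is $\ell=3$, $D=4$, where our bound is $k_3d^{3/2}=O(n)$.

\begin{Qu}
Let $2<\ell<D$. Are there stabilizer codes of bounded range in $\Z^D$ with $d\to\infty$ and $k_\ell\,d^{\ell/(D+1-\ell)}\geq cn$ for some $c>0$?
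\end{Qu}

We have not tried to optimize the powers of the logarithm in Theorem \ref{T:growth}.

\begin{Qu}
Can the logarithms be removed when $Q$ lies in a graph whose balls of radius $r$ all have size comparable to $r^D$?
\end{Qu}

Lemma \ref{L:basic}(2) uses the locality of the stabilizer generators. It can fail for subsystem codes, where only the gauge generators are local.

\begin{Qu}
Does Corollary \ref{C:three} hold for subsystem codes with gauge generators of bounded range?
\end{Qu}

\end{document}
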